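\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\bar}{\overline}
\newcommand{\normaleq}{\trianglelefteq}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GF}{\mathrm{GF}}
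\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Character Tables and Sylow $p$-subgroups of Small Nilpotency Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character tables; Sylow subgroups; Brauer's Problem 12}
\subjclass[2020]{20C15; 20D20}

\begin{abstract}
We prove that the character table of a finite group determines the abelianization of a Sylow $p$-subgroup $P$ whenever $P$ has nilpotency class at most $p-2$. In this range, we thereby answer a question of Navarro and Sambale on the order of $P'$, and show that the table determines the number of generators of $P$.
\end{abstract}

\maketitle

\section{Introduction}

Problem 12 on Brauer's list \cite{Brauer} asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ can be recovered from the character table of $G$. Answers tend to be of two kinds. One may show that the table recognizes a particular family of $p$-groups, or one may show that it determines some invariant of $P$. This article gives an answer of the second kind.

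Kimmerle and Sandling \cite{KS} proved that the table detects whether $P$ is abelian, and determines $P$ if it is; an explicit criterion is given in \cite{NST}. The next object to consider is $P/P'$. Its exponent is the subject of a conjecture of Navarro and Tiep \cite{NT}, established in \cite{Malle} for $p=2$ and in \cite{RSF} in general. Much less is known about its order and its rank. Navarro and Sambale \cite{NS} showed that the table detects whether $|P:P'|=p^2$ and whether $|P:Z(P)|=p^2$. They raised the question of whether it always determines $|P'|$ or $|Z(P)|$, and described this as seeming very difficult. Moret\'o and Sambale \cite{MS} recognized the Sylow subgroups which have maximal class or are minimal non-abelian. The work on the number of generators in \cite{NRSV,MS,KMRS} concerns the case of two generators.

The difficulty is already visible for a split extension $G=V\rtimes X$, where $V$ is a $\GF(p)X$-module. For $U\in\syl_p(X)$ and $P=VU$, we have $|P:P'|=|U:U'|\,|C_{\Irr(V)}(U)|$. The table counts the characters of $V$ fixed by any one element of $U$, but gives no evident access to those fixed by all of $U$. If $X=\SL_2(q)$ and $V$ is the natural module then the difficulty disappears, since every non-trivial element of $U$ has the same fixed points as $U$. A suitable form of this observation holds whenever the class of $P$ is small compared with $p$.

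\begin{main}
Let $p\geq 5$ be a prime, let $G$ and $H$ be finite groups with the same character table, and let $P\in\syl_p(G)$ and $Q\in\syl_p(H)$. Assume that one of the following holds:
\begin{enumerate}
\item $P$ has nilpotency class at most $p-2$;
\item $P$ has sectional rank at most $p-2$; or
\item $P$ is a regular $p$-group and $p$ is not a Fermat prime.
\end{enumerate}
Then $P/P'\cong Q/Q'$. In particular, $|P'|=|Q'|$, and $P$ and $Q$ have the same minimal number of generators.
\end{main}

No assumption is made on $Q$, and power maps are not regarded as part of the table. Case (iii) includes all $P$ of exponent $p$ or of class less than $p$. We stress that the theorem does not answer the question of Navarro and Sambale in full: it says nothing about $|Z(P)|$, and it leaves $|P'|$ open for general $P$. An example in Section 6 shows that our formula can fail as soon as $P$ has class $p$.

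The starting point is van Beek's classification of the reduced fusion systems on $p$-groups of class two \cite{vB}. There, the bound on the class makes the Sylow subgroup act quadratically on each essential subgroup, which leads to automizers of type $\SL_2(q)$ \cite[Lemmas 5.2 and 7.3]{vB}. The same bound prevents it from permuting components \cite[Lemmas 2.1 and 4.6]{vB}. We apply both ideas to chief factors, with quadratic action replaced by action of degree below the Hall--Higman bound. The groups $\SL_2(q)$ are then replaced by central products of groups of Lie type in characteristic $p$ and groups with cyclic Sylow $p$-subgroups. Such a product has a $p$-element lying in a unique Sylow $p$-subgroup, and this element plays the role of $U$ in the example above. Unlike \cite{vB}, we work with groups rather than fusion systems, and we rely on the classification of the finite simple groups throughout.

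Since $P$ has class at most $n+1$ when $|P'|=p^n$, the Main Theorem has the following consequence for arbitrary finite groups.

\begin{cor}
Let $n\geq 1$, let $p\geq n+3$ be a prime, and let $P$ be a Sylow $p$-subgroup of a finite group $G$. Then the character table of $G$ determines whether $|P'|=p^n$.
\end{cor}

All groups are finite unless stated otherwise, and $p\geq 5$ is a fixed prime. We write $\PSL_n^\epsilon(q)$ for $\PSL_n(q)$ if $\epsilon=1$ and for $\PSU_n(q)$ if $\epsilon=-1$, and similarly for $\SL_n^\epsilon(q)$. Other notation follows \cite{Gor} and \cite{GLS3} for groups, and \cite{Nav} for characters.

\section{Group Theory Preliminaries}

We first isolate the properties of $G$ which the proof requires.

\begin{definition}
A group is \emph{inert} if each of its $p$-elements centralizes every $p'$-subgroup that it normalizes. A group $G$ is \emph{admissible} if every chief factor $V$ of $G$ of order divisible by $p$ satisfies the following:
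\begin{enumerate}
\item if $V$ is abelian, then $G/C_G(V)$ is inert; and
\item if $V$ is a direct product of copies of a non-abelian simple group $T$, then every $p$-element of $G$ normalizes each simple factor of $V$, and $T$ is not a group $\PSL_n^\epsilon(q)$ with $p\mid n$ and $p^2\mid q-\epsilon$.
\end{enumerate}
\end{definition}

Quotients of admissible groups are admissible. The \emph{degree} of an element on a module is the degree of its minimal polynomial.

\begin{lemma}\label{Degree}
Suppose that $P$ satisfies one of the conditions of the Main Theorem, and let $x\in P$ normalize an elementary abelian section $V$ of $P$. Then the degree of $x$ on $V$ is at most $p-2$ in cases (i) and (ii), and at most $p-1$ in case (iii).
\end{lemma}
\begin{proof}
The degree is bounded by the class of $P$ and by the dimension of $V$, which deals with (i) and (ii). In case (iii), the section $\langle x\rangle V$ is regular and its derived subgroup lies in $V$. Hence $(xv)^p=x^p$ for all $v\in V$. Since $(xv)^p=x^pv^{1+x+\dots+x^{p-1}}$, it follows that $(x-1)^{p-1}$ annihilates $V$.
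\end{proof}

\begin{proposition}\label{Admissible}
Suppose that $P\in\syl_p(G)$ satisfies one of the conditions of the Main Theorem. Then $G$ is admissible.
\end{proposition}
\begin{proof}
Each condition is inherited by sections of $P$, so it is enough to consider a minimal normal subgroup $V$ of $G$ of order divisible by $p$.

Assume first that $V$ is abelian, and that some $p$-element $x$ of $G/C_G(V)$ normalizes but does not centralize a $p'$-subgroup $Y$. Set $\Gamma:=Y\langle x\rangle$. Then $\Gamma/O_p(\Gamma)$ is $p$-solvable, acts faithfully on the direct sum of the $\Gamma$-composition factors of $V$, and contains a non-trivial image of $x$. By Theorem B of Hall and Higman \cite[Theorem 11.1.1]{Gor}, the degree of $x$ on $V$ is at least $p-1$, and is at least $p$ unless $p$ is a Fermat prime. This contradicts Lemma \ref{Degree}.

Now assume that $V=T_1\times\dots\times T_k$, where $T_i\cong T$ is non-abelian simple. Set $B:=\Omega_1(Z(P\cap V))$. If $x\in P$ does not normalize $T_1$, choose $1\ne v\in B\cap T_1$. Then $v,v^x,\dots,v^{x^{p-1}}$ lie in distinct simple factors, so $x$ has degree at least $p$ on $B$, against Lemma \ref{Degree}. Thus $P$ normalizes each $T_i$.

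Finally, suppose that $T\cong\PSL_n^\epsilon(q)$ with $p\mid n$ and $p^2\mid q-\epsilon$. The subgroup $\SL_p^\epsilon(q)$ of $\SL_n^\epsilon(q)$ contains a monomial subgroup $A\rtimes\langle\sigma\rangle$, where
\[A=\{(a_1,\dots,a_p)\in(\mathbb{Z}/p^2\mathbb{Z})^p \mid a_1+\dots+a_p=0\}\]
and $\sigma$ permutes the coordinates cyclically. Any scalar matrix in this subgroup lies in $A_0:=\langle(p,\dots,p)\rangle$, and $A_0\le pA$. Hence $(A/A_0)\langle\sigma\rangle$ is isomorphic to a section of $P$. As $\sigma$ has degree $p-1$ on $A/pA$, Lemma \ref{Degree} shows that we are in case (iii). Now $\sigma$ and $\sigma a$ have order $p$ for all $a\in A$, whereas $(1,-1,0,\dots,0)$ has order $p^2$ modulo $A_0$. This is impossible, since the elements of order at most $p$ in a regular $p$-group form a subgroup \cite[III.10.5]{Hup}.
\end{proof}

\begin{lemma}\label{AutSylow}
Let $T$ be a non-abelian simple group which is not of the form $\PSL_n^\epsilon(q)$ with $p\mid n$ and $p^2\mid q-\epsilon$. Then a Sylow $p$-subgroup of $\Aut(T)$ has the form $S\rtimes\Phi$, where $S\in\syl_p(T)$ and $\Phi$ is cyclic.
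\end{lemma}
\begin{proof}
It suffices to find a cyclic subgroup of $\Aut(T)$ which maps isomorphically onto a Sylow $p$-subgroup of $\Out(T)$. We may assume that $p$ divides $|\Out(T)|$, so that $T$ is of Lie type, and we use \cite[Theorem 2.5.12]{GLS3}. If $T$ has no outer diagonal automorphism of order $p$, then a group of field automorphisms has the required property. Otherwise, $T\cong\PSL_n^\epsilon(q)$, where $p\mid n$ and the $p$-part of $q-\epsilon$ is $p$. Then $q$ is not a $p$th power, for $q=q_0^p$ would give $q_0\equiv\epsilon \bmod p$ and $q\equiv\epsilon\bmod p^2$. Hence $|\Out(T)|_p=p$, and we take the automorphism induced by $\mathrm{diag}(\zeta,1,\dots,1)$, where $\zeta$ has order $p$.
\end{proof}

\section{Character Tables}

Throughout this section, $G$ and $H$ are groups with the same character table. Thus there are bijections $\chi\mapsto\chi^*$ on irreducible characters and $\mathcal{C}\mapsto\mathcal{C}^*$ on conjugacy classes which preserve character values. We extend the first linearly to all characters, and the second to all unions of classes. Elements of $G$ and $H$ \emph{correspond} if their classes do.

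\begin{proposition}\label{TableFacts}
The following hold.
\begin{enumerate}
\item The bijections preserve class sizes, class multiplication coefficients, inversion of classes, and products and inner products of characters.
\item The map $N\mapsto N^*$ is an isomorphism between the lattices of normal subgroups, $|N|=|N^*|$, and the bijections identify the character tables of $G/N$ and $H/N^*$.
\item The orders of corresponding elements have the same prime divisors.
\item If $M$ is a minimal normal subgroup of $G$, then $M^*\cong M$.
\item If the Sylow $p$-subgroups of $G$ are abelian, then they are isomorphic to those of $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (i) and (ii) are elementary. Part (iii) is a theorem of Higman \cite[Corollary 7.18]{Nav}, part (iv) is \cite[Theorem 4.1(iv)]{NS}, and part (v) is proved in \cite{KS}.
\end{proof}

\begin{lemma}\label{Centralizers}
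Let $N\normaleq G$.
\begin{enumerate}
\item If $g\in G$ has order coprime to $|N|$ and corresponds to $h\in H$, then $|C_N(g)|=|C_{N^*}(h)|$.
\item If $N$ is a minimal normal subgroup, then $C_G(N)^*=C_H(N^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By coprime action, $|C_G(g)|=|C_{G/N}(gN)|\,|C_N(g)|$, and (i) follows. If $N$ is minimal normal and non-abelian, then $C_G(N)$ is the largest normal subgroup meeting $N$ trivially. If $N$ is a minimal normal $r$-subgroup for some prime $r$, then $O_r(G/C_G(N))=\{1\}$. In that case, $C_G(N)$ is the largest normal subgroup all of whose $r'$-elements centralize $N$, and we apply (i).
\end{proof}

\begin{lemma}\label{PermChar}
Let $N\normaleq G$ and $\chi\in\Irr(G)$, and suppose that $\chi_N$ is multiplicity free. Then the permutation character of $G$ on the irreducible constituents of $\chi_N$ is
\[\sum_{\psi\in\Irr(G/N)}[\chi\bar{\chi},\psi]\,\psi.\]
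\end{lemma}
\begin{proof}
Let $V$ afford $\chi$. The displayed character is afforded by $\mathrm{End}_N(V)$. This space has a basis consisting of the projections onto the irreducible $N$-submodules of $V$, and $G$ permutes this basis as it permutes the constituents.
\end{proof}

We also need to know that the table sees how $G$ permutes the simple factors of a minimal normal subgroup. The next proof recognizes a Hamming graph from its intersection numbers. This was done for arbitrary graphs by Egawa \cite{Egawa}, but the group structure allows a short direct argument.

\begin{lemma}\label{Hamming}
Let $M=T_1\times\dots\times T_k$ be a minimal normal subgroup of $G$, with each $T_i$ non-abelian simple, and set $D:=(T_1\cup\dots\cup T_k)\setminus\{1\}$. Then $D^*\cup\{1\}$ is the union of the simple factors of $M^*$.
\end{lemma}
\begin{proof}
Set $n:=|T_1|\geq 60$. An element of $D$ is a product of two elements of $D$ in exactly $n-2$ ways, and any other non-trivial element of $M$ is such a product in at most two ways. By Proposition \ref{TableFacts}, the same is true of $D^*$ in $M^*$. Call $a,b\in M^*$ \emph{adjacent} if $a^{-1}b\in D^*$. Adjacent elements then have $n-2$ common neighbors, and distinct non-adjacent elements have at most two. As $D^*$ is a normal subset,

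\smallskip
\textbf{(1)} if $a,b\in D^*$, then $ab$ and $ba$ are adjacent to both $a$ and $b$.
\smallskip

Fix $c\in D^*$ and let $\Delta$ be the set of the $n-2$ neighbors of $c$ in $D^*$. Suppose that $a,b\in\Delta$ are distinct and non-adjacent. Their only common neighbors are $1$ and $c$, so $b\in\{a^{-1},a^{-1}c\}$ by \textbf{(1)}. Hence each element of $\Delta$ is non-adjacent to at most two others. Since $|\Delta|>4$, it follows that $a$ and $b$ have a common neighbor in $\Delta$, a contradiction. Thus $\Delta$ is a clique. As $|D^*|=k(n-1)$, we conclude that

\smallskip
\textbf{(2)} $D^*$ is a disjoint union of cliques $C_1,\dots,C_k$ of size $n-1$, with no edges between them.
\smallskip

The maximal cliques containing $1$ are therefore the sets $N_i:=C_i\cup\{1\}$. Let $a\in C_i$. Then $a^{-1}N_i$ is a clique of size $n$ containing $1$, so it equals some $N_j$. For $b\in C_i\setminus\{a\}$, the element $a^{-1}b\in C_j$ is adjacent to $b$ by \textbf{(1)}, and so $j=i$. Hence $N_i$ is a subgroup.

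If $a\in C_i$ and $b\in C_j$ with $i\ne j$, then $1$, $ab$ and $ba$ are common neighbors of the non-adjacent elements $a$ and $b$, and $ab\ne 1\ne ba$. Thus $ab=ba$. Since $D^*$ generates $M^*$, each $N_i$ is a normal subgroup of $M^*\cong M$ of order $n$, and so is a simple factor.
\end{proof}

\begin{proposition}\label{Factors}
Let $M$ be a non-abelian minimal normal subgroup of $G$. Then the permutation character of $G$ on the simple factors of $M$ corresponds to that of $H$ on the simple factors of $M^*$.
\end{proposition}
\begin{proof}
Keep the notation of Lemma \ref{Hamming} and its proof. Define the \emph{weight} of $\theta\in\Irr(M)$ to be the number of simple factors of $M$ not contained in its kernel. If $\chi\in\Irr(G)$ lies over a character of weight $w$, then
\[\sum_{d\in D}\chi(d)/\chi(1)=(k-w)n-k.\]
By Lemma \ref{Hamming}, $\chi^*$ also lies over characters of weight $w$.

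By \cite[Theorems 2--4]{BCLP}, some non-trivial irreducible character of $T_1$ extends to $\Aut(T_1)$. Inflate such an extension to $N_G(T_1)$ and induce it to $G$. This gives $\chi\in\Irr(G)$ such that $\chi_M$ is a sum of $k$ characters of weight one, one for each simple factor. Then the constituents of $\chi^*_{M^*}$ have weight one, and $[\chi^*_{M^*},\chi^*_{M^*}]=k$. As $H$ is transitive on the $k$ simple factors of $M^*$, there is exactly one constituent for each factor, and it has multiplicity one. Now apply Lemma \ref{PermChar} to $\chi$ and to $\chi^*$.
\end{proof}

\section{Inert Groups and Picky Elements}

In this section, we determine the possible automizers of the $p$-chief factors of an admissible group. We begin with the simple groups.

\begin{proposition}\label{SimpleInert}
Let $T$ be an inert non-abelian simple group. Then $T$ is of Lie type in characteristic $p$, or $T$ has cyclic Sylow $p$-subgroups.
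\end{proposition}
\begin{proof}
Suppose not. It suffices to find a prime $r\ne p$ and a subgroup $Y\le T$ of order divisible by $p$ such that $C_Y(O_r(Y))\le O_r(Y)$.

If $T\cong\Alt(n)$ then $n\geq 2p$, and we take $Y=(C_2\wr C_p)\cap\Alt(2p)$. If $T$ is sporadic or the Tits group, then $p^2$ divides $|T|$. The following table lists all such pairs $(T,p)$, together with a suitable subgroup taken from \cite{Atlas}.
\[
\begin{array}{lll|lll}
T&p&Y&T&p&Y\\ \hline
{}^2\mathrm{F}_4(2)'&5&2.[2^8].5.4&\mathrm{Co}_1&5,7&2^{11}{:}\mathrm{M}_{24}\\
\mathrm{J}_2&5&2^{1+4}{:}\Alt(5)&\mathrm{Fi}_{22}&5&2^{10}{:}\mathrm{M}_{22}\\
\mathrm{HS}&5&2^4.\Sym(6)&\mathrm{Fi}_{23}&5&2^{11}.\mathrm{M}_{23}\\
\mathrm{McL}&5&2^4{:}\Alt(7)&\mathrm{Fi}_{24}'&5,7&2^{11}.\mathrm{M}_{24}\\
\mathrm{Suz}&5&2^{1+6}.\PSU_4(2)&\mathrm{HN}&5&2^6.\PSU_4(2)\\
\mathrm{He}&5&2^6{:}3.\Sym(6)&\mathrm{Th}&5,7&2^5.\PSL_5(2)\\
\mathrm{He}&7&2^{1+6}.\PSL_3(2)&\mathrm{Ly}&5&3^5{:}\mathrm{M}_{11}\\
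\mathrm{Ru}&5&2^{1+4+6}.\Sym(5)&\mathrm{J}_4&11&2^{11}{:}\mathrm{M}_{24}\\
\mathrm{O'N}&7&4^3.\PSL_3(2)&\mathrm{B}&5,7&2^{1+22}.\mathrm{Co}_2\\
\mathrm{Co}_3&5&2^4.\Alt(8)&\mathrm{M}&5,7,11,13&2^{1+24}.\mathrm{Co}_1\\
\mathrm{Co}_2&5&2^{10}{:}\mathrm{M}_{22}&&&
\end{array}
\]

Thus we may write $T=\mathbf{G}^F/Z(\mathbf{G}^F)$, where $\mathbf{G}$ is a simply connected simple algebraic group in characteristic $r\ne p$ and $F$ is a Steinberg endomorphism. Every proper parabolic subgroup $Y$ of $T$ satisfies $C_Y(O_r(Y))\le O_r(Y)$, so we need only find one of order divisible by $p$.

If $p$ divides $|Z(\mathbf{G}^F)|$, then $T\cong\PSL_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$. Here $n\geq5$, and some proper parabolic subgroup involves $\PSL_{n-2}^\epsilon(q)$, whose order is divisible by $p$. Otherwise, $\mathbf{G}^F$ has an elementary abelian subgroup $A$ of order $p^2$. For $1\ne a\in A$, the group $C_{\mathbf{G}}(a)$ is connected and reductive by Steinberg's theorem. If it is a torus, then it is a maximal torus containing $A$, and any root of this torus is trivial on some non-identity element of $A$. Hence we may choose $a$ such that $C_{\mathbf{G}}(a)$ is not a torus. Then $a$ centralizes a non-trivial $r$-element of $\mathbf{G}^F$, and so lies in a proper parabolic subgroup by the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS3}.
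\end{proof}

\begin{proposition}\label{InertStructure}
Suppose that $G$ is inert and $O_p(G)=\{1\}$, and set $X:=O^{p'}(G)$. Then $Z(X)$ is a $p'$-group and $X/Z(X)$ is a direct product of non-abelian simple groups. Each of these is of Lie type in characteristic $p$ or has cyclic Sylow $p$-subgroups.
\end{proposition}
\begin{proof}
As $X$ is generated by $p$-elements, it centralizes $O_{p'}(X)$. Since $O_p(X)=\{1\}$, we have $F(X)=O_{p'}(X)=Z(X)$. Setting $E:=E(X)$, we obtain $C_X(E)=Z(X)$.

For each prime $r\ne p$, choose $R_r\in\syl_r(E)$ and $B_r\in\syl_p(N_X(R_r))$. Then $B_r$ centralizes $R_r$, and $B_rE/E\in\syl_p(X/E)$ by the Frattini argument. In particular, $X=E\langle B_r^X\rangle$. Since $R_2$ meets every component non-centrally, $B_2$ normalizes every component. Hence so does $X$.

Let $K$ be a component, set $T:=K/Z(K)$, and suppose that $X$ induces an outer automorphism on $T$. Then the image of $X$ in $\Out(T)$ has order divisible by $p$, so $T$ is of Lie type in some characteristic $r$. If $r\ne p$, then $B_r$ induces a non-trivial $p$-group of automorphisms of $T$ which centralizes a Sylow $r$-subgroup, against \cite[Corollary 3.1.4]{GLS3}. If $r=p$, then some $p$-element $x\in X$ induces a field automorphism of order $p$ on $T$. This automorphism normalizes a long root subgroup of type $(\mathrm{P})\SL_2(q)$, and acts non-trivially on its diagonal subgroup. The preimage in $K$ of that diagonal subgroup is an $x$-invariant $p'$-group, contrary to the inertness of $G$.

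Therefore $X=EC_X(E)=EZ(X)$. Each $K/Z(K)$ is inert because $Z(K)$ is a $p'$-group, and Proposition \ref{SimpleInert} completes the proof.
\end{proof}

Following Moret\'o and Rizo (see \cite{Mor}), a $p$-element is called \emph{picky} if it lies in exactly one Sylow $p$-subgroup. The existence of such elements was studied by Mar\'oti, Mart\'inez and Moret\'o \cite{MMM}.

\begin{proposition}\label{Picky}
Suppose that $G$ is inert, that $O_p(G)=\{1\}$, and that $H$ has the same character table as $G$. Then both $G$ and $H$ contain picky $p$-elements.
\end{proposition}
\begin{proof}
Set $X:=O^{p'}(G)$ and $Z:=Z(X)$, so that $X^*=O^{p'}(H)$. By Lemma \ref{Centralizers}(i), every $p$-element of $H$ centralizes the $p'$-group $Z^*$, and so $Z^*\le Z(X^*)$. By Proposition \ref{InertStructure}, $X/Z$ is a direct product of non-abelian minimal normal subgroups of $G/Z$. Hence $X^*/Z^*\cong X/Z$ by Proposition \ref{TableFacts}.

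A generator of a cyclic Sylow $p$-subgroup is picky. A regular unipotent element of a group of Lie type in characteristic $p$ is also picky, since it lies in a unique Borel subgroup \cite[Section 5.1]{Carter}. Taking one such element in each simple factor gives a picky element of $X/Z$. As $Z$ is a central $p'$-subgroup of $X$, and $X$ contains all the Sylow $p$-subgroups of $G$, this lifts to a picky $p$-element of $G$. The same argument applies to $X^*/Z^*$.
\end{proof}

\section{A Minimal Counterexample}

By Proposition \ref{Admissible}, the Main Theorem is a special case of the following result.

\begin{theorem}\label{General}
Suppose that $G$ is admissible and that $H$ has the same character table as $G$. If $P\in\syl_p(G)$ and $Q\in\syl_p(H)$, then $P/P'\cong Q/Q'$.
\end{theorem}

For a $p$-group $S$ and $e\geq1$, let $\Lambda_e(S)$ be the group of linear characters of $S$ of order dividing $p^e$. The numbers $|\Lambda_e(S)|$, for $e\geq 1$, determine $S/S'$ up to isomorphism. We work under the following hypothesis until the end of Section 7.

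\begin{hypothesis}\label{MainHyp}
The groups $G$ and $H$ form a counterexample to Theorem \ref{General} with $|G|$ minimal. The integer $e\geq 1$ satisfies $|\Lambda_e(P)|\ne|\Lambda_e(Q)|$, and $M$ is a minimal normal subgroup of $G$.
\end{hypothesis}

Let $W_G$ be the image of the restriction map $\Lambda_e(P)\to\Lambda_e(P\cap M)$. Define $W_H$ in the same way using $Q$ and $M^*$.

\begin{lemma}\label{Reduction}
We have $|W_G|\ne|W_H|$. In particular, $p$ divides $|M|$.
\end{lemma}
\begin{proof}
The kernel of the restriction map is $\Lambda_e(P/(P\cap M))$, so $|\Lambda_e(P)|=|\Lambda_e(PM/M)|\,|W_G|$. The same holds in $H$. Since $G/M$ is admissible, minimality gives $|\Lambda_e(PM/M)|=|\Lambda_e(QM^*/M^*)|$.
\end{proof}

\section{The Abelian Case}

In this section we assume that $M$ is abelian, so that $M$ and $M^*$ are elementary abelian $p$-groups. For $\lambda\in\Irr(M)$, write $G_\lambda$ for its stabilizer in $G$. Let $\Omega_G$ be the set of all $\lambda\in\Irr(M)$ such that
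\begin{enumerate}
\item $|G:G_\lambda|$ is prime to $p$; and
\item $\lambda$ extends to a linear character of $G_\lambda$ of order dividing $p^e$.
\end{enumerate}
Let $\pi_G$ be the permutation character of $G$ on $\Omega_G$. Define $\Omega_H$ and $\pi_H$ similarly. The next lemma applies equally to $H$.

\begin{lemma}\label{FixedPoints}
$W_G$ is the set of fixed points of $P$ on $\Omega_G$.
\end{lemma}
\begin{proof}
If $\lambda\in\Omega_G$ is fixed by $P$, then restricting the extension in (ii) to $P$ shows that $\lambda\in W_G$. Conversely, let $\nu\in\Lambda_e(P)$ and $\lambda:=\nu_M$. Then $P\le G_\lambda$. Let $\tau$ be the composite of the transfer $G_\lambda\to P/P'$ with $\nu$, so that $\tau$ is a linear character of order dividing $p^e$. Since $M$ is a normal subgroup of $G_\lambda$ contained in $P$, and $\lambda$ is $G_\lambda$-invariant, we have $\tau_M=\lambda^{|G_\lambda:P|}$. As $|G_\lambda:P|$ is prime to $p$, some power of $\tau$ extends $\lambda$.
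\end{proof}

As in \cite{NT}, we detect the orders of linear characters by the Galois automorphism $\sigma_e$ which fixes the roots of unity of $p'$-order and raises those of $p$-power order to the power $1+p^e$.

\begin{lemma}\label{SamePerm}
We have $\pi_G^*=\pi_H$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}_G$ be the set of $\sigma_e$-fixed characters $\chi\in\Irr(G)$ such that $p\nmid\chi(1)$ and $[\chi_M,\chi_M]=\chi(1)$. As $M$ is abelian, the last condition says that $\chi_M$ is multiplicity free. We claim that $\Omega_G$ is the set of constituents of the characters $\chi_M$ for $\chi\in\mathcal{X}_G$.

If $\lambda\in\Omega_G$ and $\psi$ is an extension as in (ii), then $\psi^G\in\mathcal{X}_G$ by the Clifford correspondence. Conversely, let $\chi\in\mathcal{X}_G$ lie over $\lambda$. Its Clifford correspondent $\psi\in\Irr(G_\lambda)$ is linear, so $|G:G_\lambda|=\chi(1)$ is prime to $p$. Both $\chi$ and $\lambda$ are fixed by $\sigma_e$, and hence so is $\psi$. Therefore the $p$-part of $\psi$ has order dividing $p^e$. This $p$-part extends $\lambda$, and the claim holds.

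The orbits of $G$ on $\Omega_G$ are thus indexed by the distinct restrictions $\chi_M$ with $\chi\in\mathcal{X}_G$, and Lemma \ref{PermChar} gives the permutation character on each orbit. The same holds in $H$. Since the table carries $\mathcal{X}_G$ to $\mathcal{X}_H$, and preserves equality of restrictions to $M$, the lemma follows.
\end{proof}

\begin{proposition}\label{MinFormula}
We have
\[|W_G|=\min\{\pi_G(x)\mid x \text{ is a $p$-element of } G\},\]
and the same formula holds in $H$.
\end{proposition}
\begin{proof}
By Lemma \ref{FixedPoints}, $|W_G|\leq\pi_G(x)$ for all $x\in P$, and hence for all $p$-elements $x$.

The group $\bar{G}:=G/C_G(M)$ is inert and $O_p(\bar G)=\{1\}$. By Lemma \ref{Centralizers}(ii), it has the same character table as $H/C_H(M^*)$. Proposition \ref{Picky} therefore provides picky $p$-elements in both quotients. Choose $x\in P$ with $\bar{x}$ picky in $\bar{G}$, and let $\lambda\in\Omega_G$ be fixed by $x$. The stabilizer of $\lambda$ in $\bar G$ has index prime to $p$. So any of its Sylow $p$-subgroups containing $\bar{x}$ is a Sylow $p$-subgroup of $\bar G$, and must equal $\bar P$. Thus $P$ fixes $\lambda$, and $\pi_G(x)=|W_G|$ by Lemma \ref{FixedPoints}. The argument in $H$ is identical.
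\end{proof}

\begin{theorem}\label{NotAbelian}
If Hypothesis \ref{MainHyp} holds, then $M$ is not abelian.
\end{theorem}
\begin{proof}
Otherwise, Lemma \ref{SamePerm} and Propositions \ref{TableFacts}(iii) and \ref{MinFormula} give $|W_G|=|W_H|$, contradicting Lemma \ref{Reduction}.
\end{proof}

\begin{remark}
The formula in Proposition \ref{MinFormula} can fail in a group whose Sylow $p$-subgroups have class $p$. Let $\AGL_1(p^2)$ act on the set $\Sigma$ of the $p(p+1)$ lines of the affine plane over $\GF(p)$, and let $E$ be its group of translations. Take $G=\AGL_1(p)\wr_\Sigma\AGL_1(p^2)$ and $M=C_p^\Sigma$. Then $M$ is a minimal normal subgroup and $P=M\rtimes E$ has class $p$. The set $\Omega_G$ consists of the characters whose support is a union of parallel classes, and $|W_G|=p^{p+1}$. However, each non-trivial translation $x$ fixes every line of one parallel class, so that $\pi_G(x)=p^p(1+(p-1)^p)>|W_G|$. This is a limitation of the method, and not a counterexample to the question of Navarro and Sambale.
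\end{remark}

\section{The Non-abelian Case}

By Theorem \ref{NotAbelian}, $M=T_1\times\dots\times T_k$, where each $T_i$ is isomorphic to a non-abelian simple group $T$. By Proposition \ref{TableFacts}, $M^*\cong M$. Since $G$ is admissible and $p$ divides $|T|$, Lemma \ref{AutSylow} applies to $T$. We fix a Sylow $p$-subgroup $S\rtimes\Phi$ of $\Aut(T)$ as in that lemma, and write $\Phi_b$ for the subgroup of $\Phi$ of order $p^b$.

\begin{lemma}\label{Normalized}
$P$ normalizes each simple factor of $M$, and $Q$ normalizes each simple factor of $M^*$.
\end{lemma}
\begin{proof}
The first statement is part of admissibility. It says that the permutation character of $G$ on the simple factors of $M$ takes the value $k$ on all $p$-elements. The second statement now follows from Propositions \ref{Factors} and \ref{TableFacts}(iii).
\end{proof}

\begin{proposition}\label{NonAbFormula}
The Sylow $p$-subgroups of $G/MC_G(M)$ are abelian. If they have exponent $p^b$, then
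\[|W_G|=|C_{\Lambda_e(S)}(\Phi_b)|^k.\]
The same statements hold in $H$.
\end{proposition}
\begin{proof}
We use only Lemma \ref{Normalized}, so the argument applies to both groups. The normal subgroup $L:=O^{p'}(G)$ normalizes each $T_i$, and the image of $P$ in $\Aut(T_i)$ is a Sylow $p$-subgroup of the image of $L$. As $G$ is transitive on the $T_i$, these images of $P$ all have the same order, say $|S|p^b$. By Sylow's theorem, we may identify each $T_i$ with $T$ in such a way that the image of $P$ in $\Aut(T_i)$ is $S\rtimes\Phi_b$. Then $P\cap M=S^k$. Moreover, a Sylow $p$-subgroup of $G/MC_G(M)$ is a subdirect product of $k$ copies of $\Phi_b$, and so is abelian of exponent $p^b$.

Let $B$ be the group of elements of $P$ whose image in $\Aut(T_i)$ lies in $\Phi_b$ for every $i$. Then $P=S^k\rtimes B$, and $B$ induces $\Phi_b$ on each factor $S$. A member of $\Lambda_e(S^k)$ which extends to $P$ is $B$-invariant. Conversely, a $B$-invariant member has an extension which is trivial on $B$, and this extension lies in $\Lambda_e(P)$. Hence $W_G=C_{\Lambda_e(S^k)}(B)=C_{\Lambda_e(S)}(\Phi_b)^k$.
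\end{proof}

\begin{proof}[Proof of Theorem \ref{General} and the Main Theorem]
Assume Hypothesis \ref{MainHyp}. By Lemma \ref{Centralizers}(ii), the groups $G/MC_G(M)$ and $H/M^*C_H(M^*)$ have the same character table. Their Sylow $p$-subgroups are abelian, and so have the same exponent by Proposition \ref{TableFacts}(v). Proposition \ref{NonAbFormula} now gives $|W_G|=|W_H|$, contradicting Lemma \ref{Reduction}. This proves Theorem \ref{General}.

Together with Proposition \ref{Admissible}, it shows that $P/P'\cong Q/Q'$ under the hypotheses of the Main Theorem. The remaining assertions follow from the equality $|P|=|Q|$ and the Burnside basis theorem.
\end{proof}

\end{document}
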